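\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dec}{\textnormal{dec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\OMIN}{\operatorname{OMIN}}
\newcommand{\OMAX}{\operatorname{OMAX}}

\begin{document}
\title{Sharp gaps between order norms}
\author{Claude}
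\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen and Tomforde showed that the minimal and maximal order norms on an ordered $*$-vector space with an Archimedean order unit agree only in dimension one. We determine how close these norms can be. In dimension $n$ their ratio always reaches $n\sin(\pi/2n)$, and it goes no higher precisely when the order interval $[-e,e]$ is a Hanner polytope. In infinite dimensions the optimal constant is $\pi/2$. We also prove, with no restriction on the dimension, that the minimal and decomposition norms agree if and only if the state space is a Choquet simplex. We give applications to operator system structures and to Dvoretzky's theorem for planes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The order of a real vector space with an Archimedean order unit determines a norm, and by Kadison's theorem \cite{Kad} this norm is the supremum norm of a space of continuous functions. Over the complex numbers there is a choice to be made. Paulsen and Tomforde \cite{PT} studied the \emph{order norms} on an ordered $*$-vector space $V$ with Archimedean order unit $e$, that is, the $*$-norms extending the norm of the hermitian part $V_h$. They found a minimal one, a maximal one, and a decomposition norm, and these satisfy
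$$\|v\|_m \leq \|v\|_\dec \leq \|v\|_M \leq 2\|v\|_m .$$
They proved that $\|\cdot\|_m=\|\cdot\|_M$ only when $V\cong\C$ \cite[\S5.3]{PT}, and that $\|\cdot\|_m=\|\cdot\|_\dec$ on commutative unital $C^*$-algebras \cite[\S5.2]{PT}. Later Paulsen, Todorov, and Tomforde \cite{PTT} identified $\|\cdot\|_m$ and $\|\cdot\|_\dec$ as the smallest and largest norms that an operator system structure can induce on $V$.

The first of these results leaves open the size of the gap
$$\Gamma(V):=\sup_{v\neq0}\frac{\|v\|_M}{\|v\|_m}.$$
The two norms are the Taylor and Bochnak complexifications of $V_h$, or equivalently the injective and projective norms on $V_h\otimes\ell_2^2$ \cite{MST}. Hence the universal bound of Aubrun, Lami, Palazuelos, Szarek, and Winter for tensor norm ratios \cite{ALPSW} gives $\Gamma(V)\geq 19/18$ when $\dim V\geq2$. An elementary argument improves this to $\sqrt2$ (see Proposition~\ref{dec-max}), and Dvoretzky's theorem yields lower bounds tending to $\pi/2$ as the dimension grows. None of this identifies the best constant in a given dimension $n\geq3$, or the spaces that attain it.

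Our main result, Theorem~\ref{main}, does both. If $\dim V=n$, then
$$\Gamma(V)\ \geq\ \gamma_n:=n\sin\frac{\pi}{2n},$$
\emph{with equality if and only if the order interval $[-e,e]$ is a Hanner polytope}. The constants $\gamma_1=1$, $\gamma_2=\sqrt2$, $\gamma_3=3/2,\ldots$ increase to $\pi/2$, which is the optimal bound in infinite dimensions. We prove the inequality and its equality case for all real normed spaces.

Our second result, Theorem~\ref{simplex}, says that \emph{$\|\cdot\|_m=\|\cdot\|_\dec$ if and only if the state space of $V$ is a Choquet simplex}. It belongs with the characterizations of simplices by Namioka and Phelps \cite{NP} and by Kuramochi \cite{Kur}. The closest result we know is the solution of Barker's conjecture by Aubrun, Lami, Palazuelos, and Pl\'avala \cite{ALPP}. For a finite-dimensional $V$ whose state space is not a simplex, their theorem produces an element of $M_2(V)$ that is positive for the minimal operator system structure but not for the maximal one. Theorem~\ref{simplex} removes the restriction on the dimension, and it shows that both diagonal entries of the element can be taken equal to $e$. The second point is what separates the norms on $V$ itself.

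Several of our tools come from earlier work. The use of equivariant topology to find an almost circular plane section goes back to an argument of Gromov reported by Milman \cite{Mil}, and it was developed by Makeev \cite{Mak1, Mak2}. We combine it with one-sided Hermite interpolation, the classical device of Markov and Stieltjes. The equality case rests on the pluripotential theory of Bedford and Taylor \cite{BT} and on Hansen and Lima's classification \cite{HL} of the spaces introduced by Hanner \cite{Han}. It has a close relative in OpenAI's preprint on the symmetric Mahler conjecture \cite{OAI}, where a holomorphic mass estimate also leads, by way of metric medians and \cite{HL}, to Hanner polytopes. We use no result of \cite{OAI}. The key point in our argument is that an Euler number is exactly the reciprocal of a Monge--Amp\`ere mass.

Here is the plan of the paper. In \S\ref{sec-complex} we attach a planar convex set to each element of a complexified normed space, and we use these sets to recognize Hanner spaces. In \S\ref{sec-gap} we prove the main theorem, treating the inequality in \S\ref{subsec-balanced} and the equality case in \S\ref{subsec-equality}. In \S\ref{sec-dec} we compare the decomposition norm with the minimal and maximal norms. In \S\ref{sec-examples} we show that the remaining constants are attained, and we draw consequences for operator systems and for plane sections of normed spaces.

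\section{Complexifications of real normed spaces} \label{sec-complex}

The minimal and maximal order norms depend only on the norm of $V_h$, so we begin by forgetting the order. Throughout, $X$ is a nonzero real normed space with closed unit ball $B_X$ and dual $X^*$, and $X_\C=X\oplus iX$. Elements of $X^*$ are extended $\C$-linearly to $X_\C$, and $\T$ denotes the unit circle.

\subsection{The planar set of an element}

\begin{definition}
For $v\in X_\C$ let
\begin{align*}
\|v\|_m&:=\sup\{\|\re(\lambda v)\| : \lambda\in\T\},\\
\|v\|_M&:=\inf\Big\{\sum_{k=1}^N|\mu_k| : v=\sum_{k=1}^N\mu_kx_k \text{ with } \mu_k\in\C \text{ and } x_k\in B_X\Big\},
\end{align*}
and let $\Gamma(X):=\sup_{v\neq0}\|v\|_M/\|v\|_m$. We also set
$$P(v):=\{f(v):f\in B_{X^*}\},\qquad h_v(\lambda):=\|\re(\lambda v)\|\quad(\lambda\in\C),$$
and
$$\ell(v):=\frac12\int_0^\pi h_v(e^{i\theta})\,d\theta.$$
\end{definition}

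When $X=V_h$ these two norms are the minimal and maximal order norms of \cite[\S4]{PT}, because $\|x\|$ is the supremum of $|s(x)|$ over all states $s$. Thus $\Gamma(V)=\Gamma(V_h)$.

The set $P(v)\subseteq\C$ is compact, convex, and symmetric about $0$. We have $h_v(\lambda)=\max_{z\in P(v)}\re(\lambda z)$, so $h_v$ and $P(v)$ determine each other, and $\|v\|_m=\max_{z\in P(v)}|z|$. By Cauchy's formula, $4\ell(v)$ is the perimeter of $P(v)$, a segment being counted twice. Every symmetric compact convex subset of the plane is a zonoid \cite[\S3.5]{Sch}. This means that there is a finite positive measure $\sigma_v$ on $[0,\pi)$ with
\begin{equation}\label{zonoid}
h_v(\lambda)=\int|\re(\lambda e^{it})|\,d\sigma_v(t)\qquad\text{for all }\lambda\in\C.
\end{equation}
Integration shows that $\sigma_v$ has total mass $\ell(v)$. For $\mu_1,\ldots,\mu_N\in\C$ we write $Z(\mu)$ for the Minkowski sum of the segments $[-\mu_k,\mu_k]$.

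\begin{lemma}\label{perimeter}
If $v=\sum_k\mu_kx_k$ with $x_k\in B_X$, then $P(v)\subseteq Z(\mu)$ and $\ell(v)\leq\sum_k|\mu_k|$. Equality holds if and only if $P(v)=Z(\mu)$. In particular, $\ell(v)\leq\|v\|_M$.
\end{lemma}

\begin{proof}
The inclusion is clear, and it says that $h_v(\lambda)\leq\sum_k|\re(\lambda\mu_k)|$. Integrate over $\lambda=e^{i\theta}$ with $0\leq\theta\leq\pi$. Both sides are continuous and even in $\lambda$, so the integrals agree exactly when the functions do.
\end{proof}

\subsection{Tight elements and Hanner spaces}

In this subsection $X$ is finite dimensional. We identify $(X^*)_\C$ with the complex dual of $X_\C$. The dual norm of $\|\cdot\|_M$ is $\phi\mapsto\sup_{x\in B_X}|\phi(x)|=\|\phi\|_m$. Exchanging $X$ and $X^*$ and taking duals, we obtain
\begin{equation}\label{duality}
\|\phi\|_M=\sup\{|\phi(w)| : w\in X_\C \text{ and } \|w\|_m\leq1\}.
\end{equation}

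\begin{definition}
An element $v\in X_\C$ is \emph{tight} if $\|v\|_M=\ell(v)$.
\end{definition}

The infimum defining $\|v\|_M$ is attained, since the convex hull of $\T\cdot B_X$ is compact. By Lemma~\ref{perimeter}, then, $v$ is tight if and only if $v=\sum_k\mu_kx_k$ for some $x_k\in B_X$ and $\mu_k\in\C$ with $P(v)=Z(\mu)$.

\begin{lemma}\label{norming}
Suppose that $\Sigma$ is a set of tight elements in the unit ball of $(X_\C,\|\cdot\|_m)$, and that $\sup_{w\in\Sigma}|\phi(w)|=\|\phi\|_M$ for all $\phi\in(X^*)_\C$. Then all elements of $(X^*)_\C$ and of $X_\C$ are tight.
\end{lemma}

\begin{proof}
Let $w\in\Sigma$, and write $w=\sum_k\mu_kx_k$ with $x_k\in B_X$ and $P(w)=Z(\mu)$. For $\phi\in(X^*)_\C$, Eq.~\eqref{zonoid} gives
\begin{align*}
\re\phi(w)&=\sum_k(\re(\mu_k\phi))(x_k)\leq\sum_kh_\phi(\mu_k)\\
&=\int\sum_k|\re(\mu_ke^{it})|\,d\sigma_\phi(t)=\int h_w(e^{it})\,d\sigma_\phi(t)\leq\ell(\phi).
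\end{align*}
Multiplying $\phi$ by an element of $\T$ does not change $\ell(\phi)$, so $|\phi(w)|\leq\ell(\phi)$. Hence $\|\phi\|_M\leq\ell(\phi)$, and $\phi$ is tight. By \eqref{duality} we may now apply what we have proved to $X^*$, taking for $\Sigma$ the entire unit ball of $((X^*)_\C,\|\cdot\|_m)$. This shows that every element of $X_\C$ is tight.
\end{proof}

\begin{definition}
A \emph{Hanner space} is a real normed space isometric to one built from copies of $\R$ by finitely many $\ell_1$-sums and $\ell_\infty$-sums. The unit ball of a Hanner space is called a \emph{Hanner polytope}.
\end{definition}

We shall use the following theorem of Hansen and Lima \cite[Corollary~7.4]{HL}: \emph{if any three pairwise intersecting closed balls in a finite-dimensional real normed space have a common point, then the space is a Hanner space.}

\begin{proposition}\label{hanner}
Let $\dim X=n<\infty$. Then $X$ is a Hanner space if and only if every element of $X_\C$ is tight. In this case $\Gamma(X)\leq\gamma_n$.
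\end{proposition}

\begin{proof}
Consider the class of spaces for which every element is tight. It contains $\R$, and by Lemma~\ref{norming} it is closed under duality. In an $\ell_1$-sum we have $\ell(v_1,v_2)=\ell(v_1)+\ell(v_2)$ and $\|(v_1,v_2)\|_M\leq\|v_1\|_M+\|v_2\|_M$. Thus the class is closed under $\ell_1$-sums, and by duality under $\ell_\infty$-sums. So it contains every Hanner space.

Next, $P(v_1,v_2)$ equals $P(v_1)+P(v_2)$ in an $\ell_1$-sum and $\conv(P(v_1)\cup P(v_2))$ in an $\ell_\infty$-sum. By induction, $P(v)$ has at most $2n$ extreme points when $X$ is a Hanner space. If $\|v\|_m=1$, we may push these points radially out to $\T$, and add more if necessary, to obtain a symmetric inscribed $2n$-gon containing $P(v)$. If its sides subtend the angles $\alpha_1,\ldots,\alpha_{2n}$, then concavity of the sine gives
$$4\|v\|_M=4\ell(v)\leq\sum_j2\sin(\alpha_j/2)\leq4\gamma_n.$$

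Conversely, suppose that every element of $X_\C$ is tight. Take three pairwise intersecting closed balls with centers $a_1,a_2,a_3$ and radii $r_1,r_2,r_3$. We may assume $a_3=0$. Write $v:=a_1+ia_2=\sum_{k=1}^N\mu_kx_k$ with $x_k\in B_X$ and $P(v)=Z(\mu)$. Let $T:\ell_1^N\to X$ be the contraction sending the $k$th basis vector to $x_k$, and put $b_1:=(\re\mu_k)_k$, $b_2:=(\im\mu_k)_k$, and $b_3:=0$. Then $Tb_j=a_j$. Since $h_v(\lambda)=\sum_k|\re(\lambda\mu_k)|$, the map $T$ is isometric on the span of $b_1$ and $b_2$.

Let $b$ be the coordinatewise median of $b_1,b_2,b_3$, and let $d_j:=\|b-b_j\|_1$. For $j\neq k$ we have
$$d_j+d_k=\|b_j-b_k\|_1=\|a_j-a_k\|\leq r_j+r_k.$$
Hence $d_j>r_j$ for at most one $j$. If there is such a $j$, move $b$ a distance $d_j-r_j$ along the segment toward $b_j$. In either case we obtain a point within distance $r_k$ of $b_k$ for every $k$, and its image under $T$ lies in all three balls. By the Hansen--Lima theorem, $X$ is a Hanner space.
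\end{proof}

\section{The gap between $\|\cdot\|_m$ and $\|\cdot\|_M$} \label{sec-gap}

We now look for elements whose planar sets are nearly round. Topology supplies one, and this gives the lower bound for $\Gamma(X)$. When the bound is attained we can count all such elements, and the count forces $X$ to be a Hanner space. Fix $n\geq2$, and set
$$\omega:=e^{i\pi/n}\qquad\text{and}\qquad N_n:=2^{n-1}(n-1)!.$$

\subsection{Balanced elements and the lower bound} \label{subsec-balanced}

\begin{definition}
For $v\in X_\C$ let $c_k(v):=\int_0^\pi h_v(e^{i\theta})e^{-2ik\theta}\,d\theta$. A nonzero element $v$ is \emph{$n$-balanced} if $c_k(v)=0$ for $1\leq k\leq n-1$.
\end{definition}

If $P(v)$ is a regular $2n$-gon, then $\theta\mapsto h_v(e^{i\theta})$ has period $\pi/n$, so $v$ is $n$-balanced.

\begin{lemma}\label{existence}
If $E\subseteq X$ is a subspace of dimension $n$, then $E_\C$ contains an $n$-balanced element.
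\end{lemma}

\begin{proof}
For $r>0$ and $\alpha\in\R$ we have $c_k(re^{i\alpha}v)=re^{2ik\alpha}c_k(v)$. Hence the continuous functions
$$s_k(v):=\|v\|_m^{2k-1}c_k(v)$$
satisfy $s_k(\lambda v)=\lambda^{2k}s_k(v)$ for $\lambda\in\C$. Thus $s^E:=(s_1,\ldots,s_{n-1})$ is a continuous section of the bundle
$$\mathcal O(2)\oplus\mathcal O(4)\oplus\cdots\oplus\mathcal O(2n-2)$$
over the projective space of $E_\C$, which is $\C P^{n-1}$. The Euler number of this bundle is $2\cdot4\cdots(2n-2)=N_n\neq0$, so the section has a zero.
\end{proof}

\begin{lemma}\label{extremal}
If $v\in X_\C$ is $n$-balanced, then
$$\frac{\cos(\pi/2n)}{\gamma_n}\,\ell(v)\leq h_v(\lambda)\leq\frac{1}{\gamma_n}\,\ell(v)\qquad\text{for all }\lambda\in\T.$$
If $\ell(v)=\gamma_n\|v\|_m$, then $P(v)$ is a regular $2n$-gon.
\end{lemma}

\begin{proof}
Replacing $v$ by $\lambda v$, we need only estimate $h_v(1)=\int|\cos t|\,d\sigma_v(t)$. By \eqref{zonoid},
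$$c_k(v)=\frac{2(-1)^{k+1}}{4k^2-1}\int e^{2ikt}\,d\sigma_v(t),$$
so $\int e^{2ikt}\,d\sigma_v=0$ for $0<|k|<n$. If $q$ is a polynomial of degree less than $n$, then $q(\cos^2t)$ is a linear combination of the functions $e^{2ikt}$ with $|k|<n$. Therefore, for any $\tau\in\R$,
\begin{equation}\label{quadrature}
\int q(\cos^2t)\,d\sigma_v(t)=\frac{\ell(v)}{n}\sum_{j=0}^{n-1}q(y_j),\quad\text{where } y_j:=\cos^2\Big(\tau+\frac{j\pi}{n}\Big).
\end{equation}

We use the two values $\tau=\frac\pi2+\frac{\pi}{2n}$ and $\tau=\frac\pi2$. In both cases a node in $(0,1)$ occurs twice in the list $y_0,\ldots,y_{n-1}$, and a node at $0$ or $1$ occurs once. Let $q$ be the Hermite interpolant of $g(y):=\sqrt y$ at these nodes, counted with multiplicity. The function $g$ is continuous on $[0,1]$ and smooth on $(0,1)$. So by Rolle's theorem, for each $y\in[0,1]$ that is not a node there is $\xi\in(0,1)$ with
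$$\sqrt y-q(y)=\frac{g^{(n)}(\xi)}{n!}\prod_{j=0}^{n-1}(y-y_j).$$
Note that $g^{(n)}(\xi)$ is nonzero and has sign $(-1)^{n-1}$.

For $\tau=\frac\pi2+\frac\pi{2n}$ the point $0$ is not a node, and $1$ is a node exactly when $n$ is odd. The product therefore has sign $(-1)^n$, and $\sqrt y<q(y)$ away from the nodes. By \eqref{quadrature},
$$h_v(1)\leq\frac{\ell(v)}{n}\sum_{j=0}^{n-1}\sin\frac{(2j+1)\pi}{2n}=\frac{\ell(v)}{\gamma_n}.$$
If equality holds, then $\sigma_v$ is carried by the $n$ points $\tau+j\pi/n$, taken modulo $\pi$. The vanishing of the integrals $\int e^{2ikt}\,d\sigma_v$ makes the $n$ masses equal, so $P(v)$ is a regular $2n$-gon.

For $\tau=\frac\pi2$ the point $0$ is a node, and $1$ is a node exactly when $n$ is even. Now the product has sign $(-1)^{n-1}$, so $\sqrt y\geq q(y)$ on $[0,1]$ and
$$h_v(1)\geq\frac{\ell(v)}{n}\sum_{j=0}^{n-1}\sin\frac{j\pi}{n}=\frac{\ell(v)}{n}\cot\frac{\pi}{2n}=\frac{\cos(\pi/2n)}{\gamma_n}\,\ell(v).\qedhere$$
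\end{proof}

\begin{proposition}\label{lower}
If $\dim X\geq n$, then $\Gamma(X)\geq\gamma_n$.
\end{proposition}

\begin{proof}
Lemma~\ref{existence} provides an $n$-balanced element $v$. By Lemma~\ref{perimeter} and Lemma~\ref{extremal}, we have $\|v\|_M\geq\ell(v)\geq\gamma_n\|v\|_m$.
\end{proof}

\subsection{A characterization of equality} \label{subsec-equality}

Let $\Omega$ be the set of those $\zeta\in\C^n$ for which
$$\zeta_1,\ldots,\zeta_n,-\zeta_1,\ldots,-\zeta_n$$
are the vertices, in counterclockwise order, of a convex polygon with exactly $2n$ vertices. This set is open, it is invariant under nonzero complex scalars, and it contains $\zeta^0:=(\omega,\omega^2,\ldots,\omega^n)$.

\begin{lemma}\label{chart}
Suppose that $\dim X=n$ and $\Gamma(X)=\gamma_n$, and let $v$ be $n$-balanced. Then $P(v)$ is a regular $2n$-gon, and there is a $\C$-linear isomorphism $L:X_\C\to\C^n$ with the following properties:
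\begin{itemize}
\item[(a)] $Lv$ is a scalar multiple of $\zeta^0$;
\item[(b)] if $\zeta=Lw$ lies in $\Omega$, then $w$ is tight and $P(w)=\conv\{\pm\zeta_1,\ldots,\pm\zeta_n\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\gamma_n\|v\|_m\geq\|v\|_M\geq\ell(v)\geq\gamma_n\|v\|_m$. Hence $v$ is tight, and $P(v)$ is a regular $2n$-gon by Lemma~\ref{extremal}. After multiplying $v$ by a scalar, we may assume that the vertices are the powers of $\omega$. Then $P(v)=Z(\mu)$, where $\mu_k:=(\omega^k-\omega^{k-1})/2$ for $1\leq k\leq n$.

By tightness, $v=\sum_l\nu_ly_l$ with $y_l\in B_X$, $\nu_l\neq0$, and $Z(\nu)=P(v)$. Comparing edges, we see that each $\nu_l$ is a real multiple of one $\mu_k$, and that the $\nu_l$ parallel to $\mu_k$ have total length $|\mu_k|$. Collecting these terms gives
$$v=\sum_{k=1}^n\mu_kx_k\qquad\text{with }x_k\in B_X.$$
For $1\leq j\leq n$ choose $f_j\in B_{X^*}$ with $f_j(v)=\omega^j$. Then
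$$\sum_{k=1}^nf_j(x_k)\mu_k=\omega^j=\sum_{k\leq j}\mu_k-\sum_{k>j}\mu_k.$$
A vertex of a Minkowski sum is a sum of points of the summands in only one way. Thus $f_j(x_k)=1$ for $k\leq j$, and $f_j(x_k)=-1$ for $k>j$. With $f_0:=-f_n$, it follows that the functionals $(f_k-f_{k-1})/2$ are biorthogonal to the vectors $x_k$. Hence $L:=(f_1,\ldots,f_n)$ is an isomorphism, and it satisfies (a).

Let $\zeta=Lw\in\Omega$, and put $\zeta_0:=-\zeta_n$ and $\mu'_k:=(\zeta_k-\zeta_{k-1})/2$. Then $w=\sum_k\mu'_kx_k$. The polygon $Q:=\conv\{\pm\zeta_j\}$ has edge vectors $\pm2\mu'_k$, so $Q=Z(\mu')$. Since $\zeta_j=f_j(w)$, Lemma~\ref{perimeter} gives $Q\subseteq P(w)\subseteq Z(\mu')=Q$. This proves (b).
\end{proof}

\begin{lemma}\label{count}
Suppose that $\dim X=n$ and $\Gamma(X)=\gamma_n$. Then the $n$-balanced elements of $X_\C$ span exactly $N_n$ distinct complex lines. If for each line we choose a map $L$ as in Lemma~\ref{chart}, then the $N_n$ open sets $L^{-1}(\Omega)$ are pairwise disjoint.
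\end{lemma}

\begin{proof}
First consider $Y:=\ell_\infty^n$. Proposition~\ref{hanner} and Proposition~\ref{lower} give $\Gamma(Y)=\gamma_n$, and for $\zeta\in Y_\C=\C^n$ we have $P(\zeta)=\conv\{\pm\zeta_j\}$. By Lemma~\ref{chart}, $\zeta$ is $n$-balanced exactly when the points $\pm\zeta_j$ are the vertices of a regular $2n$-gon. If we normalize by $\zeta_1=1$, the other coordinates must be $\omega,\ldots,\omega^{n-1}$ in some order and with arbitrary signs. So the section $s^Y$ from the proof of Lemma~\ref{existence} has exactly $N_n$ zeros. Let $\iota$ be its local index at the zero $[\zeta^0]$.

Now let $[v]$ be a zero of $s^X$, with associated map $L$. The value $s^X(w)$ depends only on $P(w)$, so $s^X=s^Y\circ L$ on $L^{-1}(\Omega)$. Because $L$ is $\C$-linear, it preserves the orientations of the base and of the fibers. Hence $[v]$ is an isolated zero of index $\iota$. By compactness there are finitely many zeros, say $N(X)$. The sum of the local indices of a section with finitely many zeros is the Euler number of the bundle \cite[\S11]{BoT}, so $N(X)\,\iota=N_n$. This applies in particular to $X=Y$, which shows that $\iota=1$. Thus $N(X)=N_n$.

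For the last assertion, let $L$ and $L'$ be associated with $[v]$ and $[v']$, and suppose that $U:=L^{-1}(\Omega)\cap(L')^{-1}(\Omega)$ is nonempty. Define
$$S(\zeta_1,\ldots,\zeta_n):=(\zeta_2,\ldots,\zeta_n,-\zeta_1).$$
For $w\in U$, both $Lw$ and $L'w$ list consecutive vertices of $P(w)$ counterclockwise. Hence $L'w=S^rLw$ for some $0\leq r<2n$. A nonempty open set is not covered by finitely many proper subspaces, so $L'=S^rL$ for one such $r$. Since $S\zeta^0=\omega\zeta^0$, both $L'v$ and $L'v'$ are multiples of $\zeta^0$. Therefore $[v]=[v']$.
\end{proof}

It remains to show that these $N_n$ open sets control the whole space, and for this we need the complex Monge--Amp\`ere operator. Let $\mathcal L$ be the class of plurisubharmonic functions $u$ on $\C^n$ for which $u-\log^+|z|$ is bounded above. Let $\mathcal L^+$ be the subclass for which this difference is bounded. For $u\in\mathcal L^+$ let $\MA(u):=(2\pi)^{-n}(dd^cu)^n$, where $d^c=i(\bar\partial-\partial)$. We use three standard facts. The first two can be found in \cite[Chapters~3 and~5]{Kli}, and the third is the domination principle \cite[Lemma~6.5]{BT}.
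\begin{itemize}
\item[(i)] $\MA(u)$ is a probability measure. Its restriction to an open set depends only on the restriction of $u$ to that set, and $\MA$ commutes with invertible $\C$-linear changes of variable.
\item[(ii)] For $u_0(z):=\max_j\log^+|z_j|$, the measure $\MA(u_0)$ is normalized Haar measure on $\T^n$.
\item[(iii)] If $u\in\mathcal L^+$, $g\in\mathcal L$, and $g\leq u$ almost everywhere with respect to $\MA(u)$, then $g\leq u$ everywhere.
\end{itemize}

\begin{theorem}\label{normed}
If $X$ is a real normed space of finite dimension $n\geq1$, then $\Gamma(X)\geq n\sin(\pi/2n)$. Equality holds if and only if $X$ is a Hanner space.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. Proposition~\ref{lower} gives the inequality, and Proposition~\ref{hanner} then gives equality for Hanner spaces.

Conversely, suppose that $\Gamma(X)=\gamma_n$, and let $L_1,\ldots,L_{N_n}$ be the maps of Lemma~\ref{count}. Put
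$$\Sigma_r:=L_r^{-1}(\Omega\cap\T^n)\qquad\text{and}\qquad\Sigma:=\bigcup_r\Sigma_r.$$
The union is disjoint, and by Lemma~\ref{chart}(b) each $w\in\Sigma$ is tight with $\|w\|_m=1$.

Since $\|\cdot\|_m$ is a complex norm, $u:=\log^+\|\cdot\|_m$ belongs to $\mathcal L^+$ on $X_\C\cong\C^n$. Lemma~\ref{chart}(b) shows that $u=u_0\circ L_r$ on the open set $L_r^{-1}(\Omega)$. By (i) and (ii), $\MA(u)(\Sigma_r)$ is the Haar measure of $\Omega\cap\T^n$. A point $\zeta\in\T^n$ lies in $\Omega$ exactly when $\zeta_2,\ldots,\zeta_n$ lie, in this order, in the open half circle running counterclockwise from $\zeta_1$. Hence
$$\MA(u)(\Sigma_r)=\frac{1}{2^{n-1}(n-1)!}=\frac1{N_n}.$$
As there are $N_n$ such sets, $\MA(u)(\Sigma)=1$.

Let $\phi\in(X^*)_\C$ satisfy $|\phi|\leq1$ on $\Sigma$. Then $\log^+|\phi|$ belongs to $\mathcal L$ and agrees with $u$ on $\Sigma$. By (iii) we have $\log^+|\phi|\leq u$ everywhere, so $|\phi(w)|\leq1$ whenever $\|w\|_m\leq1$. By homogeneity and \eqref{duality}, it follows that $\sup_\Sigma|\phi|=\|\phi\|_M$ for every $\phi$. Lemma~\ref{norming} now shows that every element of $X_\C$ is tight, and $X$ is a Hanner space by Proposition~\ref{hanner}.
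\end{proof}

Returning to ordered spaces, we obtain our main result.

\begin{theorem}\label{main}
Let $(V,V^+)$ be a nonzero ordered $*$-vector space with Archimedean order unit $e$.
\begin{enumerate}
\item If $\dim V=n<\infty$, then there is a nonzero $v\in V$ with
$$\|v\|_M\geq n\sin\frac{\pi}{2n}\,\|v\|_m.$$
Moreover, $\Gamma(V)=n\sin(\pi/2n)$ if and only if $[-e,e]$ is a Hanner polytope. In particular, equality holds for $V=\C^n$.
\item If $V$ is infinite dimensional, then $\Gamma(V)\geq\pi/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The real dimension of $V_h$ is the complex dimension of $V$, and the unit ball of $V_h$ is $[-e,e]$. Thus (1) is Theorem~\ref{normed} for $X=V_h$, the supremum defining $\Gamma$ being attained by compactness. Part (2) follows from Proposition~\ref{lower} on letting $n\to\infty$.
\end{proof}

We will see in Example~\ref{ex-simplex} that the constant in (2) is also attained.

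\section{The decomposition norm} \label{sec-dec}

From here on $(V,V^+)$ is a nonzero ordered $*$-vector space with Archimedean order unit $e$, of any dimension, and $S(V)$ is its state space. We regard $V$ as a subspace of $C(S(V))$, so that $\|\cdot\|_m$ is the supremum norm \cite[\S5.1]{PT}. The decomposition norm is given by
$$\|v\|_\dec=\inf\Big\{\Big\|\sum_j|\lambda_j|p_j\Big\| : v=\sum_j\lambda_jp_j\text{ with }p_j\in V^+\text{ and }\lambda_j\in\C\Big\}.$$
A \emph{partition of unity} is a finite family in $V^+$ with sum $e$. If $(p_j)$ is a partition of unity and $|\lambda_j|\leq1$, then $\|\sum_j\lambda_jp_j\|_\dec\leq1$. Conversely, every $v$ with $\|v\|_\dec<1$ has this form: absorb $|\lambda_j|$ into $p_j$, and add the term $e-\sum_jp_j$ with coefficient $0$.

\subsection{Dual norms and Jordan decompositions}

We order the dual $V_h^*$ by the cone of positive functionals, and we recall that $\|\psi\|=\psi(e)$ when $\psi\geq0$. All order norms on $V$ have the same bounded functionals, namely those of the form $\phi=\psi_1+i\psi_2$ with $\psi_1,\psi_2\in V_h^*$. We write $\|\phi\|_m^*$ and $\|\phi\|_\dec^*$ for the norms dual to $\|\cdot\|_m$ and $\|\cdot\|_\dec$.

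\begin{lemma}\label{dual-dec}
For every bounded functional $\phi$ on $V$,
\begin{align*}
\|\phi\|_\dec^*&=\sup\Big\{\sum_j|\phi(p_j)| : (p_j)\text{ is a partition of unity}\Big\}\\
&=\min\{\rho(e):\rho\in V_h^*\text{ and }|\phi(p)|\leq\rho(p)\text{ for all }p\in V^+\}.
\end{align*}
\end{lemma}

\begin{proof}
The first equality follows from the description of the unit ball above. It implies that $A:=\|\phi\|_\dec^*$ is at most $\rho(e)$ for every admissible $\rho$. It also implies that $\sum_j|\phi(p_j)|\leq A\|\sum_jp_j\|$ for every finite family in $V^+$. For $x\in V_h$ define
$$q(x):=\inf\Big\{A\Big\|x+\sum_jp_j\Big\|-\sum_j|\phi(p_j)|\Big\},$$
where the infimum is over all finite families in $V^+$, including the empty one. Then $|q(x)|\leq A\|x\|$, and $q$ is sublinear. The Hahn--Banach theorem gives a linear functional $\rho\leq q$. We have $\rho(e)\leq A$, and $-\rho(p)\leq q(-p)\leq-|\phi(p)|$ for $p\in V^+$.
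\end{proof}

\begin{definition}
A \emph{Jordan decomposition} of $\psi\in V_h^*$ is an expression $\psi=\psi_+-\psi_-$ with $\psi_\pm\geq0$ and $\|\psi\|=\psi_+(e)+\psi_-(e)$.
\end{definition}

\begin{lemma}\label{refine}
Suppose that $\|\cdot\|_m=\|\cdot\|_\dec$, and let $\psi_1,\psi_2\in V_h^*$ be positive. Then $\psi_1-\psi_2$ has a Jordan decomposition $\alpha-\beta$ with $\alpha\leq\psi_1$ and $\beta\leq\psi_2$.
\end{lemma}

\begin{proof}
Let $\phi:=\psi_1+i\psi_2$. By the Hahn--Banach theorem, $\phi$ is represented by a complex Radon measure $\nu=\nu_1+i\nu_2$ on $S(V)$ with $\|\nu\|=\|\phi\|_m^*=\|\phi\|_\dec^*$. The real measures $\nu_1$ and $\nu_2$ represent $\psi_1$ and $\psi_2$. We claim that
\begin{equation}\label{lift}
\|a\nu_1+b\nu_2\|\leq\|a\psi_1+b\psi_2\|\qquad\text{for all }a,b\in\R.
\end{equation}

Write $d\nu=g\,d|\nu|$ with $|g|=1$, and let $\epsilon>0$. By Lemma~\ref{dual-dec} there is a partition of unity $(p_j)$ with $\sum_j|\phi(p_j)|>\|\nu\|-\epsilon$. Choose $\lambda_j\in\T$ with $\phi(p_j)=\lambda_j|\phi(p_j)|$. Then
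$$\sum_j\int|g-\lambda_j|^2p_j\,d|\nu|=2\|\nu\|-2\sum_j|\phi(p_j)|<2\epsilon.$$
The Cauchy--Schwarz inequality gives $\sum_j\int|g-\lambda_j|\,p_j\,d|\nu|\leq\eta$, where $\eta:=(2\epsilon\|\nu\|)^{1/2}$. For $\lambda\in\T$ we replace $g$ by $\lambda_j$ and then change back, obtaining
\begin{align*}
\|\re(\lambda\nu)\|&=\sum_j\int|\re(\lambda g)|\,p_j\,d|\nu|\leq\sum_j\Big|\int\re(\lambda\lambda_j)\,p_j\,d|\nu|\Big|+\eta\\
&\leq\sum_j|\re(\lambda\phi(p_j))|+2\eta\leq\|\re(\lambda\phi)\|+2\eta.
\end{align*}
The last step holds because $\|\sum_j\pm p_j\|\leq1$ for any choice of signs. Letting $\epsilon\to0$ proves \eqref{lift}.

For $k=1,2$ we now have $\|\nu_k\|\leq\psi_k(e)=\nu_k(S(V))$, so $\nu_k$ is positive. Let $\alpha$ and $\beta$ be the functionals represented by $(\nu_1-\nu_2)_+$ and $(\nu_1-\nu_2)_-$. Then $0\leq\alpha\leq\psi_1$, $0\leq\beta\leq\psi_2$, and $\alpha-\beta=\psi_1-\psi_2$. By \eqref{lift},
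$$\alpha(e)+\beta(e)=\|\nu_1-\nu_2\|\leq\|\psi_1-\psi_2\|,$$
and the reverse inequality is automatic.
\end{proof}

The next argument finds a square inside the state space, in the spirit of the test for simplices in \cite{NP}.

\begin{lemma}\label{unique}
If $\|\cdot\|_m=\|\cdot\|_\dec$, then Jordan decompositions in $V_h^*$ are unique.
\end{lemma}

\begin{proof}
Let $\psi=\psi_+-\psi_-=\psi'_+-\psi'_-$ be two Jordan decompositions, and put
$$\delta:=\psi_+-\psi'_+=\psi_--\psi'_-.$$
Both $\psi_+(e)$ and $\psi'_+(e)$ equal $(\|\psi\|+\psi(e))/2$, so $\delta(e)=0$. Applying Lemma~\ref{refine} to the two expressions for $\delta$, we obtain Jordan decompositions
$$\delta=\alpha-\beta=\alpha'-\beta'\qquad\text{with }\alpha\leq\psi_+\text{ and }\alpha'\leq\psi_-.$$
Each of $\alpha,\beta,\alpha',\beta'$ takes the value $t:=\|\delta\|/2$ at $e$. Let $\delta':=\alpha-\alpha'$. Since
$$\|\psi\|\leq\|\delta'\|+(\psi_+-\alpha)(e)+(\psi_--\alpha')(e)=\|\delta'\|+\|\psi\|-2t,$$
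we have $\|\delta'\|\geq2t$.

Put $\rho:=\alpha+\beta'=\alpha'+\beta$ and $\phi:=\delta+i\delta'$. The four functionals $\rho\pm\delta\pm\delta'$ are $2\alpha$, $2\alpha'$, $2\beta$, and $2\beta'$, and so they are positive. Hence $|\phi(p)|\leq|\delta(p)|+|\delta'(p)|\leq\rho(p)$ for $p\in V^+$. Lemma~\ref{dual-dec} gives $\|\phi\|_\dec^*\leq2t$.

On the other hand, if $x,y\in[-e,e]$, then $\|x-iy\|_m\leq\sqrt2$ and $\re\phi(x-iy)=\delta(x)+\delta'(y)$. Therefore
$$\|\phi\|_m^*\geq\frac{\|\delta\|+\|\delta'\|}{\sqrt2}\geq2\sqrt2\,t.$$
The two dual norms are equal, so $t=0$ and $\delta=0$.
\end{proof}

\subsection{A characterization of equality of $\|\cdot\|_m$ and $\|\cdot\|_\dec$}

Recall that $S(V)$ is a \emph{Choquet simplex} if $V_h^*$ is a vector lattice. In that case the Choquet--Meyer theorem says that each positive $\psi\in V_h^*$ is represented by a unique maximal measure $\nu_\psi$ on $S(V)$ \cite[\S II.3]{Alf}. Maximal measures form a convex cone, so $\psi\mapsto\nu_\psi$ extends to a positive linear map from $V_h^*$ to the real measures on $S(V)$.

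\begin{theorem}\label{simplex}
Let $(V,V^+)$ be an ordered $*$-vector space with Archimedean order unit $e$. Then $\|\cdot\|_m=\|\cdot\|_\dec$ if and only if $S(V)$ is a Choquet simplex.
\end{theorem}

\begin{proof}
Suppose that the norms agree, and let $\psi\in V_h^*$. Representing $\psi$ by a real measure shows that it is a difference of positive functionals. By Lemma~\ref{refine} and Lemma~\ref{unique}, it has a unique Jordan decomposition $\psi_+-\psi_-$. If $\rho\geq0$ and $\rho\geq\psi$, then Lemma~\ref{refine}, applied to $\rho$ and $\rho-\psi$, shows that $\psi_+\leq\rho$. Thus $\psi_+$ is the least upper bound of $\psi$ and $0$, and $V_h^*$ is a vector lattice.

Conversely, suppose that $S(V)$ is a simplex, and let $\phi=\psi_1+i\psi_2$ be a bounded functional. Lemma~\ref{dual-dec} gives $\rho\geq0$ with $\rho(e)=\|\phi\|_\dec^*$ and $\re(\lambda\phi)\leq\rho$ for all $\lambda\in\T$. The measure $\nu:=\nu_{\psi_1}+i\nu_{\psi_2}$ represents $\phi$, and it satisfies $\re(\lambda\nu)\leq\nu_\rho$ for all $\lambda\in\T$. Hence $|\nu|\leq\nu_\rho$, and
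$$\|\phi\|_m^*\leq\|\nu\|\leq\rho(e)=\|\phi\|_\dec^*.$$
By duality $\|\cdot\|_\dec\leq\|\cdot\|_m$, and the opposite inequality always holds.
\end{proof}

\subsection{The gap between $\|\cdot\|_\dec$ and $\|\cdot\|_M$}

The remaining pair of norms can be compared directly.

\begin{proposition}\label{dec-max}
If $\dim V\geq2$, then
$$\sqrt2\leq\sup_{v\neq0}\frac{\|v\|_M}{\|v\|_\dec}\leq\frac\pi2.$$
\end{proposition}

\begin{proof}
Since $V_h\neq\R e$, there is $x\in V_h$ whose range on $S(V)$ is $[-1,1]$. Let
$$v:=e+ix=(1+i)\frac{e+x}{2}+(1-i)\frac{e-x}{2}.$$
Then $\|v\|_\dec\leq\sqrt2$. Also $P(v)$ contains the four points $\pm1\pm i$, so $\|v\|_M\geq\ell(v)\geq2$.

For the upper bound, let $v=\sum_jr_je^{it_j}p_j$, where $(p_j)$ is a partition of unity and $0\leq r_j\leq1$. The function
$$x_\theta:=\sum_jr_j\sgn(\cos(\theta-t_j))\,p_j$$
takes finitely many values, all in $[-e,e]$. Because $\int_0^\pi e^{i\theta}\sgn(\cos(\theta-t))\,d\theta=2e^{it}$, we have $v=\frac12\int_0^\pi e^{i\theta}x_\theta\,d\theta$. Hence $\|v\|_M\leq\pi/2$.
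\end{proof}

\section{Examples and applications} \label{sec-examples}

We finish by checking that the constants above cannot be improved, and by recording two consequences of the theorems and their proofs.

\subsection{Simplices and symmetric state spaces}

\begin{example}\label{ex-simplex}
Suppose that $V$ is infinite dimensional and that $S(V)$ is a Choquet simplex. For instance, $V$ may be any infinite-dimensional commutative unital $C^*$-algebra. By Theorem~\ref{simplex} and Proposition~\ref{dec-max}, we have $\|\cdot\|_M\leq\frac\pi2\|\cdot\|_\dec=\frac\pi2\|\cdot\|_m$. Together with Theorem~\ref{main}(2), this gives $\Gamma(V)=\pi/2$. So the constant $\pi/2$ is attained both in Theorem~\ref{main}(2) and in Proposition~\ref{dec-max}.
\end{example}

\begin{example}
Let $Y$ be a nonzero real normed space. Order $V_h:=\R e\oplus Y$ by declaring $te+y\geq0$ when $\|y\|\leq t$, and let $V$ be the complexification. Then $V_h=\R\oplus_1Y$ isometrically, and $S(V)$ is the unit ball of $Y^*$.

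Let $p_j=t_je+y_j$ be a partition of unity, so that $\sum_jt_j=1$ and $\sum_jy_j=0$. Given $|\lambda_j|\leq1$, put $\lambda:=\sum_jt_j\lambda_j$. Then $v:=\sum_j\lambda_jp_j$ equals $\lambda e+\sum_j(\lambda_j-\lambda)y_j$, and
$$\|v\|_M\leq|\lambda|+\sum_jt_j|\lambda_j-\lambda|\leq|\lambda|+\sqrt{1-|\lambda|^2}\leq\sqrt2.$$
Thus the constant $\sqrt2$ in Proposition~\ref{dec-max} is attained in every dimension greater than one.

If $Y=\ell_1^{n-1}$, then $V_h=\ell_1^n$, and Theorem~\ref{main} gives $\Gamma(V)=\gamma_n$. Here $S(V)$ is a cube, so for $n\geq3$ Theorem~\ref{simplex} shows that $\|\cdot\|_m\neq\|\cdot\|_\dec$. The spaces minimizing $\Gamma$ therefore include some whose state spaces are not simplices.
\end{example}

\subsection{Operator system structures}

It is shown in \cite[\S3]{PTT} that $V$ has a minimal and a maximal operator system structure, $\OMIN(V)$ and $\OMAX(V)$. These induce the norms $\|\cdot\|_m$ and $\|\cdot\|_\dec$ on $V$, and the norm induced by any other structure lies between the two.

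\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $S(V)$ is a Choquet simplex.
\item All operator system structures on $V$ induce the same norm on $V$.
\item Whenever $v\in V$ and $\left(\begin{smallmatrix}e&v\\v^*&e\end{smallmatrix}\right)$ is positive in $M_2(\OMIN(V))$, it is also positive in $M_2(\OMAX(V))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In any operator system, the matrix in (3) is positive exactly when $v$ has norm at most $1$. So (2) and (3) both say that $\|\cdot\|_m=\|\cdot\|_\dec$, and Theorem~\ref{simplex} applies.
\end{proof}

\subsection{Almost Euclidean planes}

Gromov's argument \cite{Mil} shows that every $n$-dimensional normed space contains a plane at Banach--Mazur distance $1+O(n^{-2})$ from $\ell_2^2$. See \cite{KM} for the present state of such estimates. Makeev obtained the exact value for $n=3$ \cite{Mak1}, and exact results on plane sections in certain dimensions close to primes \cite{Mak2}. Balanced elements give the exact value for every $n$.

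\begin{corollary}
Every real normed space of dimension $n\geq2$ has a two-dimensional subspace whose Banach--Mazur distance from $\ell_2^2$ is at most $1/\cos(\pi/2n)$. This constant cannot be lowered for any $n$.
\end{corollary}

\begin{proof}
Take an $n$-balanced element $v$, and consider the $\R$-linear map $\lambda\mapsto\re(\lambda v)$ on $\C=\ell_2^2$. By Lemma~\ref{extremal}, it is an embedding with distortion at most $1/\cos(\pi/2n)$. For the second claim, note that the unit ball of any plane in $\ell_\infty^n$ is a polygon with at most $2n$ sides. If such a polygon contains the unit disc, then one of its vertices has modulus at least $1/\cos(\pi/2n)$.
\end{proof}

\end{document}
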